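\documentclass[a4paper,11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumerate,geometry,hyperref}

\newcommand{\mc}{\mathcal}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\TT}{\mathbb T}
\newcommand{\OO}{\mathcal O}
\newcommand{\Gm}{\mathbb G_m}
\newcommand{\gp}{\mathrm{gp}}
\newcommand{\rt}[2]{\sqrt[#1]{#2}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Div}{Div}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\gr}{gr}

\newtheorem{thm}{Theorem}[subsection]
\newtheorem*{thm*}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\title[Parabolic sheaves on an arbitrary projective log scheme]{Moduli of parabolic sheaves with rational weights\\ on an arbitrary projective logarithmic scheme}
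\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We construct moduli spaces of semi-stable parabolic sheaves of positive dimension, with arbitrary rational weights, on every projective fine saturated log scheme over every field. They are disjoint unions of projective schemes. Talpo obtained such spaces in characteristic zero, from a simplicial global chart, assuming that stability survives extension of denominators. We remove these hypotheses by changing the Hilbert polynomial and, in the non-simplicial case, by enlarging the class of sheaves. Both changes are necessary, and so is the exclusion of dimension zero.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The purpose of this paper is to free Talpo's construction \cite{Tal} of moduli spaces of parabolic sheaves from its hypotheses on the log structure, on the base field and on the behavior of stability.

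Moduli spaces of parabolic sheaves go back to Mehta and Seshadri \cite{MS} for marked curves, and to Maruyama and Yokogawa \cite{MY} for a variety with a divisor. Borne and Vistoli \cite{BV} defined parabolic sheaves on a log scheme $X$, and identified those with fixed denominators with quasi-coherent sheaves on a root stack. Talpo and Vistoli \cite{TV} did the same for arbitrary rational weights, using the infinite root stack $\rt{\infty}{X}$.

Building on these results and on Nironi's theory of sheaves on Deligne--Mumford stacks \cite{Nir}, Talpo proved two theorems about a projective fine saturated log scheme. The first gives projective moduli spaces for fixed denominators, when there is a global chart and the root stack is Deligne--Mumford. The second says that the semi-stable finitely presented sheaves on $\rt{\infty}{X}$ have a good moduli space which is a disjoint union of projective schemes, provided that
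\begin{enumerate}[(i)]
\item the log structure has a global chart,
\item the monoid of this chart is simplicial,
\item the base field has characteristic zero, and
\item stable sheaves remain stable when the denominators are enlarged.
\end{enumerate}
Condition (iv) holds for torsion-free sheaves if the log structure is generically trivial. Talpo also showed that his notion of stability depends on the chart. We know of no later weakening of these hypotheses. The logarithmic coherent sheaves of \cite{Dell}, which allow log blow-ups, lead to a different moduli problem.

Let $X$ be any projective fine saturated log scheme over any field $k$, with a very ample line bundle $\OO(1)$. As a first step we treat fixed denominators.

\begin{thm*}[Theorem \ref{thm.fixed}]
For every system of denominators $B$ there is a Hilbert polynomial for sheaves on $\rt{B}{X}$ that depends only on $X$, $B$ and $\OO(1)$. The semi-stable sheaves with a given Hilbert polynomial form an Artin stack of finite type with a projective adequate moduli space.
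\end{thm*}

Our main result concerns arbitrary rational weights, and uses two new definitions. The first is that of a \emph{constructible} parabolic sheaf: one whose pieces are coherent, and are constant on the cells of a periodic arrangement of rational hyperplanes parallel to the facets of the monoid. Finitely presented sheaves are constructible. The converse holds if the log structure is simplicial.

The second is a Hilbert polynomial $H_\beta$ that needs no chart. It depends on a sequence $\beta=(\beta_1,\beta_2,\dots)$ of non-negative rational numbers. If $\beta=0$ and there happens to be a global chart $L\colon P\to\Div(X)$, it is
\begin{equation}\label{eq.chart}
H_0(E)(m)=\int_{P^{\gp}_{\mathbb R}/P^{\gp}}\chi\bigl(E_a\otimes L_a^{-1}(m)\bigr)\,da ,
\end{equation}
where fractional powers of line bundles are taken in $K$-theory. The number $\beta_j$ is the coefficient of a lower order term, which penalizes the jumps of $E$ at weights whose denominator divides $(j+1)!$ but not $j!$. Write $\partial X$ for the closed set where the log structure is non-trivial.

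\begin{thm*}[Theorem \ref{thm.main}]
If $\beta$ grows fast enough, then the following holds for every polynomial $H$ of positive degree. The semi-stable constructible parabolic sheaves with rational weights and Hilbert polynomial $H$ form an Artin stack $\mc M^{ss}_H$, locally of finite type over $k$. It has an adequate moduli space $M^{ss}_H$ (good, in characteristic zero), which is a disjoint union of projective schemes. The stable sheaves form a $\Gm$-gerbe over an open subscheme of $M^{ss}_H$. The finitely presented sheaves form an open substack of $\mc M^{ss}_H$, which is everything if $X$ is simplicial.

If $\deg H>\dim\partial X$, the same holds for every $\beta$, and in particular for $\beta=0$.
\end{thm*}

So all of (i)--(iv) can be dropped. For torsion-free sheaves and a generically trivial log structure, taking $\beta=0$ gives moduli spaces that depend only on $X$ and $\OO(1)$. In general we do not claim that the spaces are independent of $\beta$, and the lower bounds for the $\beta_j$ are recursive rather than explicit.

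The theorem differs in three ways from the statement obtained by deleting (i)--(iv) from Talpo's. Each difference is forced.
\begin{itemize}
\item In dimension zero the conclusion fails on \emph{every} $X$ with non-trivial log structure, whatever the Hilbert polynomial (Proposition \ref{prop.zero}).
\item With Talpo's Hilbert polynomial, it holds for the sheaves of dimension $d$ if and only if $d>\dim\partial X$ (Proposition \ref{prop.talpo}).
\item For finitely presented sheaves alone, it fails on the three-dimensional quadric cone, already for torsion-free sheaves of rank one (Example \ref{ex.cone}).
\end{itemize}
We also answer the question, raised in \cite[Sections 4.2 and 4.3]{Tal}, whether the maps between Talpo's moduli spaces at finite level are always open and closed immersions. They are always closed immersions, but they need not be open.

Several ingredients come from elsewhere. Passing to a limit over the denominators is Talpo's strategy, and at finite level we use the moduli spaces of modules of Simpson \cite{Sim} and Langer \cite{Lan}. Our cells are rescalings of the chambers of conic modules \cite{FMS}. Describing sheaves by functors on cells is a familiar device in toric mirror symmetry (see \cite{FS}) and in persistence theory \cite{Mil,Waa}. Our construction of vector bundles adapts the arguments of Gabber \cite{Gab} and de Jong \cite{dJ} for Azumaya algebras. The idempotent that defines the Hilbert polynomial for fixed denominators is a version of the projector onto the geometric $K$-theory of \cite{VV}. Formula \eqref{eq.chart} is modeled on the formula of Iyer and Simpson \cite{IS} for the parabolic Chern character.

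\subsection*{Description of contents}
Section \ref{sec.2} introduces constructible sheaves and describes them locally as modules over finite algebras. In Section \ref{sec.3} we construct vector bundles on root stacks with prescribed local weights, use them to make this description global, and deduce the results for bounded denominators. Section \ref{sec.4} defines $H_\beta$, compares stability for different denominators, and proves the main theorem. Section \ref{sec.5} contains the negative results and the comparison with \cite{Tal}.

\subsection*{Notations and conventions}
Log schemes, charts and systems of denominators are fine and saturated, and the monoids of charts are sharp. As in \cite{BV,Tal}, we view a log structure as a symmetric monoidal functor $L\colon A\to\Div_X$ on the \'etale site. A Kato chart is a chart that lifts to $P\to\OO(X)$. We call $X$ simplicial if all the stalks $A_x$ span simplicial cones. Schemes over $X$ carry the pulled back log structure unless we say otherwise.

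The letter $K$ denotes an algebraically closed extension of $k$, and $K^0$ denotes the Grothendieck ring of vector bundles tensored with $\QQ$. Polynomials are compared at large values of the variable, and $\dim\emptyset=-1$. Good and adequate moduli spaces are those of \cite{Alp13,Alp14}; the two notions agree in characteristic zero.

\section{Root stacks and constructible parabolic sheaves}\label{sec.2}

\subsection{Root stacks and parabolic sheaves}
We recall what we need from \cite{BV,TV}; see also \cite[Sections 2 and 3.1]{Tal}. A system of denominators $A\to B$ has a root stack $\rt{B}{X}$, written $\rt{N}{X}$ when $B=\frac1NA$. It is a tame Artin stack, its projection to $X$ is a proper homeomorphism, and its stabilizer over a geometric point $x$ has character group $B_x^{\gp}/A_x^{\gp}$. The limit of the $\rt{N}{X}$ is $\rt{\infty}{X}$. We write $\pi$ for the projection from any of these stacks to $X$. On quasi-coherent sheaves $\pi_*$ is exact and commutes with base change.

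A \emph{parabolic sheaf} is a quasi-coherent sheaf $E$ on $\rt{\infty}{X}$. Each local section $a$ of $A^{\gp}\otimes\QQ$ gives a line bundle $\Lambda_a$, and the sheaves $E_a=\pi_*(E\otimes\Lambda_a)$ are the \emph{pieces} of $E$. For a monoid $P$, put $V_P=P^{\gp}\otimes\QQ$ and $\TT_P=V_P/P^{\gp}$, and order $V_P$ by the cone $P_\QQ$. If $P$ is a chart, then $E$ amounts to the functor $a\mapsto E_a$ on the ordered set $V_P$, together with compatible isomorphisms $E_{a+p}\simeq L_p\otimes E_a$ for $p\in P^{\gp}$. For $p\in P$ these must identify $E_a\to E_{a+p}$ with multiplication by the section of $L_p$. For a Kato chart on $\Spec R$, this is the same as a $\TT_P$-graded module over $R\otimes_{k[P]}k[P_\QQ]$.

For a vector bundle $\mc E$ on a finite root stack, put $\omega_{\mc E}(E)=\pi_*(\mc E\otimes E)$. Lifting a homogeneous basis of a fiber shows that $\mc E$ is a sum of line bundles $\Lambda_a$, \'etale locally on $X$. So $\omega_{\mc E}(E)$ is locally a finite sum of pieces of $E$.

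\subsection{Cells and levels}
A \emph{facet form} of $P$ is a surjective homomorphism $v\colon P^{\gp}\to\ZZ$ that is non-negative on $P$ and vanishes on a facet. We have $a\le b$ if and only if $v(a)\le v(b)$ for all facet forms. Given $n\geq 1$, put
\[
\kappa(a)=\bigl(\lfloor nv(a)\rfloor\bigr)_v .
\]
The non-empty fibers of $\kappa$ are the \emph{$n$-cells}; we order them by comparing the coordinates of $\kappa$. They are bounded and convex, and there are finitely many modulo $P^{\gp}$. They have non-empty interior: if $p$ is interior to $P$ and $\epsilon>0$ is small, then $a+\epsilon p$ is interior to the cell of $a$. Their images in $\TT_P$ will also be called $n$-cells.

\begin{definition}
A parabolic sheaf $E$ has \emph{level} $n$ if, for every geometric point $x$ and all $a\le b$ in the same $n$-cell of $A_x$, the map $E_a\to E_b$ is an isomorphism on stalks at $x$. It is \emph{constructible} if it has some level and its pieces are finitely presented.
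\end{definition}

Level $n$ implies level $n'$ when $n\mid n'$. Having level $n$ is preserved by base change, kernels, cokernels and extensions. So on a noetherian log scheme the constructible sheaves form an abelian category.

\begin{lemma}\label{lem.chart}
Let $P$ be a chart. Then $E$ has level $n$ if and only if $E_a\to E_b$ is an isomorphism for all $a\le b$ in the same $n$-cell of $P$.
\end{lemma}

\begin{proof}
We have $A_x=P/F$ for a face $F$, and the facet forms of $P/F$ are those of $P$ that vanish on $F$. So cells map into cells, which proves one implication.

Conversely, lift a comparable pair in a cell of $P/F$ to $a\le b$ in $V_P$. By subdividing the segment we may assume $\sum_v nv(b-a)<1$. Take $f\in F$ in the relative interior of $F$. If $v(f)>0$, the $s\in[0,1]$ with $\lfloor nv(a+sf)\rfloor\ne\lfloor nv(b+sf)\rfloor$ form finitely many intervals of total length $nv(b-a)$. Hence $a+sf$ and $b+sf$ lie in the same cell of $P$ for some rational $s$, and they lift the given pair.
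\end{proof}

\begin{lemma}\label{lem.cells}
Let $E$ be a functor from $V_P$ to modules over a ring, such that $E_a\to E_b$ is an isomorphism for $a\le b$ in the same $n$-cell. Then for every $b$ the map
\[
E_b\longrightarrow\varinjlim_{\kappa(a)\le\kappa(b)}E_a
\]
is an isomorphism. Hence composition with $\kappa$ is an equivalence between functors on the ordered set of $n$-cells and functors $E$ of this kind.
\end{lemma}

\begin{proof}
Let $U=\{a\mid\kappa(a)\le\kappa(b)\}$, and let $\Sigma\subseteq U$ be finite with $b\in\Sigma$. For rational $s\in[0,1]$, the map $f_s(a)=(1-s)a+sb$ from $\Sigma$ to $U$ preserves the order. Each coordinate of $\kappa(f_s(a))$ is a non-decreasing, right continuous step function of $s$ with rational jumps. Fix $p$ interior to $P$. We claim that there are $0=s_0<\dots<s_l=1$ and $\epsilon_i>0$ with
\[
f_{s_{i-1}}(a)\le f_{s_i}(a)+\epsilon_ip,\qquad \kappa\bigl(f_{s_i}(a)+\epsilon_ip\bigr)=\kappa\bigl(f_{s_i}(a)\bigr)\qquad\text{for all }a\in\Sigma .
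\]
For a given $s_i$ the equality holds if $\epsilon_i$ is small, and then the inequality holds if $s_{i-1}$ is close to $s_i$. This gives a short step ending at each jump. There remain finitely many closed intervals on which the step functions are constant. On each of them an $\epsilon$ that works at both ends works throughout, by convexity, and any fine enough subdivision will do.

Composing the maps $E_{f_{s_{i-1}}(a)}\to E_{f_{s_i}(a)+\epsilon_ip}\simeq E_{f_{s_i}(a)}$ gives maps $t_a\colon E_a\to E_b$. They commute with the maps to $\varinjlim_UE$, so $E_b$ surjects onto this colimit. They are natural in $a\in\Sigma$, and $t_b$ is the identity, so $E_b\to\varinjlim_\Sigma E$ is injective. Since $\varinjlim_UE$ is the filtered colimit of the $\varinjlim_\Sigma E$, the first assertion follows. The colimit is a functor of the cell of $b$, and this gives the quasi-inverse in the second.
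\end{proof}

\begin{cor}\label{cor.local}
Let $P$ be a Kato chart on $\Spec R$. The parabolic sheaves of level $n$ are the modules over $R\otimes_{k[P]}\Gamma$, for a finite $k[P]$-algebra $\Gamma$ that depends only on $P$ and $n$. Each functor $E\mapsto E_a$ is multiplication by an idempotent of $\Gamma$.

If $R$ is a field and $P\setminus\{0\}$ maps to zero, the simple objects are indexed by the $n$-cells $c$ of $\TT_P$. The object $S_c$ has pieces $R$ at the weights over $c$ and zero elsewhere. Its maps are the identity within a cell of $V_P$ and zero otherwise.
\end{cor}

\begin{proof}
By the two lemmas we can take $\Gamma=\bigoplus_{c,c'}k\{p\in P^{\gp}\mid c\le c'+p\}$, with matrix multiplication, where $c$ and $c'$ run over representatives of the cells modulo $P^{\gp}$. Each summand is isomorphic to a monomial ideal, so it is finite over $k[P]$. Give the basis element $(c,c',p)$ the degree $\sum_v(\kappa_v(c'+p)-\kappa_v(c))\geq0$. In the last case of the statement this grades the finite dimensional algebra $R\otimes_{k[P]}\Gamma$, and the part of degree zero is $\prod_cR$.
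\end{proof}

\begin{rmk}\label{rmk.fp}
The piece of $\Lambda_b$ at $a$ is $R\otimes_{k[P]}k\{p\in P^{\gp}\mid p+a+b\geq0\}$. So $\Lambda_b$ is constructible, of level $n$ if all $nv(b)$ are integers. By taking cokernels, every finitely presented parabolic sheaf on a quasi-compact log scheme is constructible.

If $P$ is simplicial, the facet forms are coordinates on $V_P$. Each $n$-cell then has a least element $a$, and the functor $E\mapsto E_a$ is represented by the sheaf $\Lambda_{-a}$ of level $n$. So on a noetherian simplicial log scheme every constructible sheaf is finitely presented.
\end{rmk}

\section{Moduli of parabolic sheaves with bounded denominators}\label{sec.3}

\subsection{Vector bundles on root stacks}\label{sec.bundles}
In this subsection $X$ is quasi-projective and $\mc X=\rt{B}{X}$.

\begin{definition}
A \emph{type} is a global section $\tau$ of the \'etale sheaf of group rings $\QQ[B^{\gp}/A^{\gp}]$. We view its stalk $\tau_x$ at a geometric point as a signed measure on the finite group $B_x^{\gp}/A_x^{\gp}$.
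\end{definition}

The uniform probability measures form a type $u$, since they are locally induced by the uniform measure for a chart. A vector bundle that is locally $\bigoplus_i\Lambda_{a_i}$ has type $\sum_i[a_i]$. This defines a homomorphism from $K^0(\mc X)$ to the ring $\mc T$ of types.

There are finitely many connected locally closed strata covering $X$ on which $A$ and $B$ are locally constant. So $\mc T$ embeds in a finite product of group rings of finite abelian groups, and it is a finite \'etale $\QQ$-algebra. In particular every type is killed by a separable polynomial.

We will use the following general position argument, for $k$ algebraically closed. Let $\mc G,\mc G'$ be coherent on $\mc X$ and $\mc H=\pi_*\mc Hom(\mc G,\mc G')$. A \emph{general map} $\mc G(-l)\to\mc G'$ is a general element of a finite dimensional space of sections that generates $\mc H(l)$. By Nakayama's lemma, surjectivity near a closed point $x$ is an open condition on the image of the map in $\mc H\otimes k(x)$. If both sheaves are locally free near $x$, then $\mc H\otimes k(x)$ surjects onto the space of graded linear maps between their fibers, because $\pi_*$ is exact. The non-surjective linear maps $k^{i+j}\to k^i$ have codimension $j+1$. Hence for vector bundles:
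\begin{enumerate}[(a)]
\item if the types of $\mc G$ and $\mc G'$ are equal, a general map is an isomorphism near any given finite set;
\item if on an open set every coefficient of the type of $\mc G$ exceeds that of $\mc G'$ by at least $\dim X$, a general map is surjective on that open set.
\end{enumerate}
In (b) it is enough that the sheaves be locally free on the open set.

\begin{lemma}\label{lem.nil}
Every element of $K^0(\mc X)$ of type zero is nilpotent. Two elements with the same type, each killed by a separable polynomial, are equal.
\end{lemma}

\begin{proof}
Pushing forward along finite field extensions shows that $K^0(\mc X)\to K^0(\mc X_{\bar k})$ is injective, so assume $k=\bar k$. An element of type zero is a multiple of $[\mc G']-[\mc G]$, for two bundles of the same type. By (a) there are finitely many maps $\mc G(-l)\to\mc G'$ such that near each point one of them is an isomorphism. The tensor product of these two-term complexes is exact, so $[\mc G']-[\mc G(-l)]$ is nilpotent. The class $1-[\OO(-l)]$ is nilpotent too, and the first assertion follows.

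For the second, let $q$ be a separable polynomial killing both $\xi$ and $\xi'$. Then $0=q(\xi')-q(\xi)=(\xi'-\xi)(q'(\xi)+\nu)$ with $\nu$ nilpotent, and $q'(\xi)$ is a unit.
\end{proof}

The proof of the next result follows the plan of \cite{Gab} in its first step and of \cite{dJ} in its second. The polynomial $\Phi$ is what allows us to prescribe the type.

\begin{prop}\label{prop.bundles}
Let $\tau$ be a type whose coefficients are strictly positive at every point. Then some positive multiple of $\tau$ is the type of a vector bundle on $\mc X$.
\end{prop}

\begin{proof}
We may assume that the coefficients are integers. If $X'\to X$ is finite locally free of constant positive degree, then the pushforward of a solution on $X'$ is a solution on $X$, as one sees over the strict henselizations of $X$. In particular we may assume $k=\bar k$. Fix a separable polynomial $q$ with $q(\tau)=0$.

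\emph{Step 1: there is a solution near any finite set $\Sigma$ of closed points.} We may assume that $X$ is affine. An \'etale cover of an affine scheme has sections Zariski locally on some finite locally free cover \cite[Tag 02LH]{Stacks}. So we may assume that $A\to B$ has charts Zariski locally. Near a single point $x$ we can then take $\bigoplus_a\Lambda_a^{\oplus\tau_x(a)}$.

By induction, write $\Sigma=\Sigma_1\cup\Sigma_2$, with bundles $\mc F_i$ of type $\lambda\tau$ over affine neighborhoods $U_i$ of $\Sigma_i$. The class $q([\mc F_i]/\lambda)$ has type zero, so by (a) it vanishes after shrinking $U_i$. By Lemma \ref{lem.nil} we have $[\mc F_1]=[\mc F_2]$ over the affine scheme $U=U_1\cap U_2$.

Over $U$ exact sequences of bundles split, and every bundle is a summand of a sum of copies of $\mc F_1$. So the bundles are the finitely generated projective modules over the finite $\OO(U)$-algebra $C=\End(\mc F_1)$, and $\mc F_2^{\oplus e}$ is stably isomorphic to $C^e$ for some $e>\dim X$. By Bass's cancellation theorem \cite[Theorem 9.3]{Bass}, over a finite algebra $C$ over a noetherian ring of dimension less than $e$, a module stably isomorphic to $C^e$ is isomorphic to it. So $\mc F_1^{\oplus e}$ and $\mc F_2^{\oplus e}$ glue.

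\emph{Step 2.} We prove the following by descending induction on $c$: for every finite $\Sigma$ there is a coherent sheaf on $\mc X$ that is a solution outside a closed set of dimension at most $c$ disjoint from $\Sigma$. Step 1 gives the case $c=\dim X$, and the case $c=-1$ is the proposition.

Choose a polynomial $s$ with $sq'\equiv1$ modulo $q$, and put $\phi(z)=z-s(z)q(z)$. Then $\phi(\tau)=\tau$ and $\phi'(\tau)=0$. Take $e\geq\max(1,\deg\phi)$. Let $\Phi(z_1,\dots,z_e)$ be the symmetric polynomial of degree at most one in each variable with $\Phi(z,\dots,z)=\phi(z)$. Its partial derivatives at $(\tau,\dots,\tau)$ equal $\phi'(\tau)/e=0$, so
\begin{equation}\label{eq.newton}
\Phi(\tau,\dots,\tau,z_i,\tau,\dots,\tau)=\tau\quad\text{in }\mc T[z_i].
\end{equation}

Assume the assertion for $c\geq 0$. Choose sheaves $\mc F_1,\dots,\mc F_e$ with exceptional sets $Z_i$ one after the other, each time adding to $\Sigma$ a point of every component of the earlier $Z_i$. Then $\dim(Z_i\cap Z_j)<c$ for $i\neq j$. Taking direct sums, we may assume that each $\mc F_i$ has type $\lambda\tau$ off $Z_i$. Write
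\[
\lambda'\,\Phi(z_1/\lambda,\dots,z_e/\lambda)=\Phi_+-\Phi_- ,
\]
where $\lambda'>\dim X$ is an integer, and $\Phi_\pm$ have non-negative integer coefficients and degree at most one in each variable. Using sums and tensor products, form $\mc G_\pm=\Phi_\pm(\mc F_1,\dots,\mc F_e)$. Let $\mc F$ be the kernel of a general map $\psi\colon\mc G_+(-l)\to\mc G_-$. By (b), $\mc F$ is locally free of type $\lambda'\tau$ off $\bigcup_iZ_i$.

On each $c$-dimensional component of each $Z_i$, fix (before choosing $\psi$) a closed point $x$ that lies on no other $Z_j$. Near $x$ we have $\mc G_\pm=(\mc F_i\otimes\mc V_\pm)\oplus\mc W_\pm$, with $\mc V_\pm$ and $\mc W_\pm$ locally free. By \eqref{eq.newton} the types of $\mc V_\pm$ agree, and those of $\mc W_\pm$ differ by $\lambda'\tau$. So near $x$ we have $\mc G_+(-l)\simeq\mc G_-\oplus\mc W$, with $\mc W$ locally free of type $\lambda'\tau$. A general $\psi$ restricts to an endomorphism of $\mc G_-$ that is surjective near $x$, hence bijective. Then $\mc F\simeq\mc W$ near $x$. So $\mc F$ proves the assertion for $c-1$.
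\end{proof}

\begin{cor}\label{cor.sigma}
For every type $\tau$ there is a unique class $\sigma(\tau)\in K^0(\mc X)$ that has type $\tau$ and is killed by a separable polynomial. The map $\sigma$ is a ring homomorphism. It commutes with extension of the field, with extension of denominators, and with pullback along the map $\rt{N}{Y}\to\rt{N}{X}$ induced by any morphism of quasi-projective log schemes.
\end{cor}

\begin{proof}
Adding a large multiple of $u$ makes any type positive, so $K^0(\mc X)\to\mc T$ is surjective. Its kernel is a nil ideal and $\mc T$ is \'etale over $\QQ$, so it has a section that is a ring homomorphism. Uniqueness is Lemma \ref{lem.nil}, and it implies the compatibilities.
\end{proof}

\begin{example}\label{ex.chart}
Suppose that $P$ is a global chart. Every element of the group ring of the $N$-torsion subgroup $\TT_P[N]$ defines a type on $\rt{N}{X}$, and
\[
\sigma([a])=[\Lambda_a]\cdot[L_{Na}]^{-1/N}.
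\]
The root is defined by the binomial series, which terminates. The formula holds because the right hand side has type $[a]$ and its $N$-th power is $1$.
\end{example}

\subsection{(Semi-)stability and moduli spaces}\label{sec.fixed}
From now on $X$ is projective. We will reduce to the following known result.

\begin{thm}[Simpson, Langer]\label{thm.SL}
Let $\mc A$ be a coherent associative $\OO_X$-algebra. Flat families of coherent $\mc A$-modules form an Artin stack, locally of finite type over $k$. The Gieseker semi-stable modules with a given Hilbert polynomial form an open substack of finite type. It has a projective adequate moduli space, whose geometric points are the S-equivalence classes. The stable modules form a $\Gm$-gerbe over an open subscheme.
\end{thm}

The stack of modules is affine and of finite type over the stack of coherent sheaves. The moduli space is that of \cite[Theorem 4.7]{Sim} and \cite[Theorem 1.1]{Lan}, applied on an ambient projective space, with $\mc A$ viewed as a ring of operators of order at most one. It is constructed as a GIT quotient, so it is adequate by \cite[Theorem 9.1.4]{Alp14}. These references cover non-coherent $\mc A$ too, and so they state only quasi-projectivity. For coherent $\mc A$, a module over the generic point of a discrete valuation ring has a flat coherent extension, namely the $\mc A$-span of any lattice. Properness then follows from Langton's argument \cite[Theorem 2.B.1]{HL}, with the Quot scheme replaced by its closed subscheme of $\mc A$-linear quotients.

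We treat two categories at once. Let $\mathsf P$ be either the quasi-coherent sheaves on $\mc X=\rt{B}{X}$, or the parabolic sheaves of level $n$. In the second case $\mc X$ denotes any of the stacks $\rt{N}{X}$. Both categories are defined over every $X$-scheme. Over a geometric point $x$, the simple objects are indexed by the elements of $B_x^{\gp}/A_x^{\gp}$ in the first case, and by the $n$-cells of $\TT_{A_x}$ in the second.

\begin{definition}
A class $\xi\in K^0(\mc X)$ is \emph{positive} for $\mathsf P$ if its type gives positive mass to each of these elements, respectively cells, at every geometric point.
\end{definition}

Positive classes exist by Corollary \ref{cor.sigma}: take $\sigma(u)$, with $N$ divisible enough in the second case. For an object $E$ on $X_K$ with coherent pieces, define $\chi(\xi\otimes E)$ by extending $\mc E\mapsto\chi(\omega_{\mc E}(E))$ linearly.

Consider functors $\omega$ from $\mathsf P$ to quasi-coherent sheaves that are defined over all $X$-schemes, compatibly with pullback. Call $\omega$ \emph{locally projective} if, \'etale locally on $X$, it is a summand of a finite sum of functors $E\mapsto E_a$. Call it \emph{generating} if moreover it kills no simple object over a geometric point.

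\begin{lemma}\label{lem.morita}
If $\omega$ is generating, then $\mc A=\mc End(\omega)$ is a coherent $\OO_X$-algebra, and $\omega$ identifies $\mathsf P$ with the quasi-coherent $\mc A$-modules over every $X$-scheme. Locally projective functors correspond to coherent, locally projective right $\mc A$-modules. The sheaves $E$ and $\omega(E)$ have the same support. The sheaf $\omega(E)$ is finitely presented, or flat over a base, if and only if the pieces of $E$ are.
\end{lemma}

\begin{proof}
By descent we may work on an affine scheme with a Kato chart. There $\mathsf P$ is the category of modules over a finite algebra: that of Corollary \ref{cor.local}, or in the first case the endomorphism algebra of $\bigoplus_a\Lambda_a$, with one summand for each character. A locally projective functor is the tensor product with a finitely generated projective right module. If the functor is generating, this module is a generator. All the assertions are now Morita theory.
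\end{proof}

In particular a generating functor on level $n'$ is faithful, so it restricts to a generating functor on level $n$ when $n\mid n'$.

\begin{prop}\label{prop.realize}
If $\xi$ is positive, there are a generating functor $\omega$ and an integer $\lambda>0$ such that $\chi(\omega(E))=\lambda\,\chi(\xi\otimes E)$ for all $K$ and all objects $E$ on $X_K$ with coherent pieces.
\end{prop}

\begin{proof}
We may assume $\xi=[\mc E_+]-[\mc E_-]$. The dimension of $\omega_{\mc E_\pm}(S)$, for a simple object $S$ over a geometric point, is the mass $e_\pm(S)$ that the type of $\mc E_\pm$ gives to the corresponding character or cell. These integers are bounded, and $e_+(S)>e_-(S)\geq0$. So $\omega_{\mc E_+}$ is generating. Let $\mc A$ be its algebra, and let $\mc P_\pm$ be the right modules corresponding to $\omega_{\mc E_\pm}$.

Work over $\bar k$ and put $\delta=\dim X$. A map of locally projective right modules is surjective near a closed point exactly when it is surjective after tensoring with each simple $S$ at that point. Moreover every collection of linear maps between these tensor products comes from a local map of modules. So the general position argument of \ref{sec.bundles} applies. Take $\lambda$ so large that $\lambda e_+(S)-(\lambda+\delta)e_-(S)>\delta$ for all $S$. For $l\gg0$, general maps give exact sequences
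\[
0\to\mc P'\to\mc P_+^{\oplus\lambda}\to\mc P_-(l)^{\oplus(\lambda+\delta)}\to0,\qquad
0\to\OO^{\oplus\lambda}\to\OO(l)^{\oplus(\lambda+\delta)}\to\mc V\to0,
\]
where $\mc V$ is a vector bundle on $X_{\bar k}$ and $\mc P'$ defines a generating functor. The module $\mc P'\oplus(\mc P_-\otimes\mc V)$ has class $\lambda([\mc P_+]-[\mc P_-])$. The construction is defined over a finite extension $k'$ of $k$. Restricting scalars gives the required functor, with $\lambda$ multiplied by $[k':k]$.
\end{proof}

Fix a positive $\xi$, and call $m\mapsto\chi(\xi\otimes E(m))$ the Hilbert polynomial of $E$. By the proposition, if the support of $E$ has dimension $d$, this polynomial has the form $r(E)m^d/d!+\cdots$ with $r(E)>0$. We call $r(E)$ the \emph{multiplicity}; dividing by it gives the reduced Hilbert polynomial. An object is \emph{pure} if it has no non-zero subobject of smaller dimension. It is \emph{semi-stable} if it is pure and no non-zero proper subobject has larger reduced Hilbert polynomial. It is \emph{stable} if it is pure and all of these have strictly smaller reduced Hilbert polynomial. A \emph{family} over $T$ is an object on $X_T$ whose pieces are finitely presented and flat over $T$.

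\begin{thm}\label{thm.fixed}
Let $X$ be a projective log scheme over any field. Let $\mathsf P$ be the category of sheaves on $\rt{B}{X}$ or of parabolic sheaves of level $n$, and let $\xi$ be positive for $\mathsf P$. The semi-stable objects with a given Hilbert polynomial form an Artin stack of finite type, open in the stack of all families. It has a projective adequate moduli space, whose geometric points are the S-equivalence classes. The stable objects form a $\Gm$-gerbe over an open subscheme.

On $\rt{B}{X}$ one can take the canonical class $\xi=\sigma(u)$, or the class of the dual of any generating sheaf in the sense of \cite{Nir,Tal}.
\end{thm}

\begin{proof}
The functor of Proposition \ref{prop.realize} identifies families, subobjects and reduced Hilbert polynomials with those of modules over a coherent algebra. Apply Theorem \ref{thm.SL}.
\end{proof}

We write $\gr E$ for the sum of the Jordan--H\"older factors of a semi-stable $E$.

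\begin{lemma}\label{lem.saturated}
Let $q\colon\mc M\to M$ be a moduli map as in Theorem \ref{thm.fixed}. Let $\mc U\subseteq\mc M$ be an open substack that contains $\gr E$ for each of its geometric points $E$. Then $\mc U$ is the preimage of an open subscheme of $M$, which is its adequate moduli space.
\end{lemma}

\begin{proof}
Every object S-equivalent to $E$ specializes to $\gr E$. So $\mc U$ is a union of fibers of the closed map $q$. Adequate moduli spaces are compatible with restriction to open subschemes.
\end{proof}

\section{Moduli of parabolic sheaves with unbounded denominators}\label{sec.4}

\subsection{Families of constructible sheaves}
For an affine scheme $T$, let $\mc C(T)$ be the groupoid of constructible sheaves on $X_T$ whose pieces are flat over $T$. Let $\mc C_n\subseteq\mc C$ consist of those of level $n$.

\begin{prop}\label{prop.stack}
The stack $\mc C$ is an Artin stack, locally of finite type over $k$, and the $\mc C_n$ are open substacks that cover it. Flat families of finitely presented sheaves on $\rt{\infty}{X}$ form an open substack of $\mc C$, equal to $\mc C$ if $X$ is simplicial.
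\end{prop}

\begin{proof}
Each $\mc C_n$ is algebraic and locally of finite type, by Lemma \ref{lem.morita} and Theorem \ref{thm.SL}. Let $n\mid n'$. In a chart, a family of level $n'$ has level $n$ exactly when finitely many maps between its pieces are isomorphisms. For maps of flat finitely presented sheaves this is an open condition that can be checked on fibers. As $X$ is proper, $\mc C_n$ is open in $\mc C_{n'}$. This proves the first assertion.

By Remark \ref{rmk.fp} it remains to show the following: if $T$ is of finite type, $E\in\mc C(T)$, and a fiber $E|_t$ is finitely presented, then $E$ is finitely presented near every point of $X_t$. On an affine scheme with a Kato chart the $\Lambda_a$ are projective. So there is a map $G\to E$ from a finite sum of them that is surjective on the fiber. Its cokernel is constructible, so it has closed support, and this support misses the fiber. Away from it the kernel is constructible and flat, and its fiber is the finitely generated kernel of $G|_t\to E|_t$. The same argument, applied to the kernel, completes a presentation.
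\end{proof}

\subsection{Hilbert polynomials}
We need one Hilbert polynomial that is given by a positive class on every level. From now on a type means a type on some $\rt{N}{X}$, and we identify types under extension of denominators. We write $\TT_x=\TT_{A_x}$, and $\tau_x(\varphi)$ for the integral of a function $\varphi$ on $\TT_x$ against $\tau_x$. For $E$ constructible on $X_K$, put
\[
\langle\tau,E\rangle=\chi(\sigma(\tau)\otimes E).
\]

Choose a finite partition of $X$ into connected locally closed strata on which $A$ is locally constant, and a geometric point $x_i$ in each. For any geometric point $x$, a path in its stratum gives an isomorphism $A_x\simeq A_{x_i}$ that carries $\tau_x$ to $\tau_{x_i}$ for all types. Let $W_n$ be the space of tuples $\varphi=(\varphi_i)$, where $\varphi_i$ is a function on $\TT_{x_i}$ that is given on each $n$-cell by a rational polynomial of degree at most $\dim X$. This is a finite dimensional vector space over $\QQ$. A type defines the linear form $\tau(\varphi)=\sum_i\tau_{x_i}(\varphi_i)$ on it.

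\begin{prop}\label{prop.formula}
For every constructible sheaf $E$ of level $n$ on $X_K$, there is $\varphi_E\in W_n$ such that $\langle\tau,E\rangle=\tau(\varphi_E)$ for all types $\tau$.
\end{prop}

\begin{proof}
We construct sheaves for which the pairing can be computed, and then show that their classes span.

\emph{Step 1: construction.} Let $Z\subseteq X_K$ be an integral closed subscheme. Normalizing $Z$ in a large finite Galois extension of its function field makes a given \'etale cover split Zariski locally. So after this the log structure has Kato charts Zariski locally. On a dense open set it is then $\OO^\times\oplus Q$, where $Q$ is the generic stalk of $A$ and $Q\setminus\{0\}$ maps to zero. By \cite[Theorem 4.1]{dJ96} there is an alteration $f\colon Y\to Z$, with $Y$ smooth and projective, on which the complement of that open set is a simple normal crossings divisor $\bigcup_i\Delta_i$. After blowing up its strata, we may assume that each $\Delta_I=\bigcap_{i\in I}\Delta_i$ is empty or irreducible. Let $\eta_I$ be its generic point.

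Since there are charts Zariski locally, $A$ has stalks at the points of $Y$. Its generization maps are quotients by faces, and they are compatible with the stalks of any type. Put $P_i=A_{\eta_i}$ and $F_i=\ker(P_i\to Q)$. The splitting over the open set attaches a rational function to each section of the log structure. Its order along $\Delta_i$ defines a homomorphism $w_i\colon P_i^{\gp}\to\ZZ$, positive on $F_i\setminus\{0\}$. If a local section $a$ of $A$ has germs $a_i\in P_i$ and $\bar a\in Q$, then
\begin{equation}\label{eq.L}
L_a=\OO\Bigl(\sum_iw_i(a_i)\Delta_i\Bigr),\quad\text{with section $1$ if $\bar a=0$, and $0$ otherwise.}
\end{equation}

Let $P_I$ be the fiber product over $Q$ of the $P_i$ with $i\in I$, with $P_\emptyset=Q$, and let $P'$ be the fiber product of all the $P_i$. Formula \eqref{eq.L} makes sense for $a\in P'$. It defines a second log structure $Y'$ on $Y$, with global chart $P'$. If $y$ lies on exactly the $\Delta_i$ with $i\in I$, then the stalk of this log structure at $y$ is $P'/\prod_{i\notin I}F_i=P_I$. The generization maps $A_y\to A_{\eta_I}\to P_I$ define a morphism of log schemes $g\colon Y'\to Y$.

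Fix an $n$-cell $c$ of $\TT_Q$, and consider the simple sheaf $S_c$ over the function field $K(Y)$. By Corollary \ref{cor.local} it contains a lattice of level $n$ over each discrete valuation ring $\OO_{Y,\eta_i}$. At a weight $a\in V_{P_i}$ over $c$, the piece of this lattice is $\OO(\psi_i(a)\Delta_i)_{\eta_i}$ for an integer $\psi_i(a)$. The function $\psi_i$ is constant on $n$-cells, and $\psi_i(a+p)=\psi_i(a)+w_i(p)$ for $p\in P_i^{\gp}$. Also $\psi_i(a)\le\psi_i(b)$ if $a\le b$ and $\bar a,\bar b$ lie in the same cell of $V_Q$. So we get a parabolic sheaf $S'$ on $Y'$ by setting
\[
S'_a=\OO\Bigl(\sum_i\psi_i(a_i)\Delta_i\Bigr)\ \text{ for $a\in V_{P'}$ over $c$,}\qquad S'_a=0\ \text{ otherwise,}
\]
with the maps induced by those of $S_c$. The sheaf $S=g_*S'$ on $Y$ has pieces $S_a=S'_{g(a)}$. It is constructible of level $n$, because generization maps send cells into cells. Its generic fiber is $S_c$.

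\emph{Step 2: computation.} Let $\tau$ be a type on $\rt{N}{X}$. For $\Delta_I\neq\emptyset$, let $\theta_I$ be the image of $\tau_{\eta_I}$ in $\QQ[\TT_{P_I}[N]]$. These elements are compatible with the projections for $J\subseteq I$. View the character groups $\Xi_I$ of $\TT_{P_I}[N]$ as subgroups of the character group of $\TT_{P'}[N]$. The description of the kernels of $P'\to P_I$ shows that $\Xi_I\cap\Xi_J=\Xi_{I\cap J}$. So the Fourier transforms of the $\theta_I$ glue to a function on the union of the $\Xi_I$. Its extension by zero is Galois equivariant, so it is the Fourier transform of an element $\theta\in\QQ[\TT_{P'}[N]]$ that maps to every $\theta_I$.

The type on $Y'$ defined by $\theta$ is the pullback of $\tau$, since the two have the same stalks. Put $\gamma_i=\psi_i-w_i$. This function is periodic, and affine on each $n$-cell over $c$. The projection formula, Corollary \ref{cor.sigma}, Example \ref{ex.chart} and Riemann--Roch on $Y$ give
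\[
\sum_j(-1)^j\langle\tau,R^jf_*S\rangle=\chi(\sigma(\theta)\otimes S')
=\sum_{a\text{ over }c}\theta(a)\int_Y\exp\Bigl(\sum_i\gamma_i(a_i)\Delta_i\Bigr)\operatorname{td}(Y).
\]
Expand the exponential. A monomial $\prod_{i\in I}\Delta_i^{e_i}$ with all $e_i>0$ contributes only if $\Delta_I\neq\emptyset$ and $\sum e_i\le\dim Y$. Its coefficient depends only on the image of $a$ in $\TT_{P_I}$. So its contribution is a rational constant, independent of $N$ and $\tau$, times
\[
\tau_{\eta_I}\Bigl(a\mapsto \mathbf 1_c(\bar a)\prod_{i\in I}\gamma_i(a_i)^{e_i}\Bigr).
\]
The function in parentheses is a polynomial of degree at most $\dim X$ on each $n$-cell. Transporting it to the chosen point of the stratum proves the proposition for the class $[Rf_*S]$.

\emph{Step 3: these classes span.} By Lemma \ref{lem.morita}, the constructible sheaves of level $n$ on $X_K$ are the coherent modules over a coherent algebra $\mc A$. Modulo classes of smaller dimension, the class of a module in the Grothendieck group is determined by its composition factors at the generic points of its support. Let $\Sigma$ be a simple module over $\mc A\otimes K(Z)$. Then $\Sigma\otimes K(Y)$ contains some $S_c$. As a module over $\mc A\otimes K(Z)$, this $S_c$ is a non-zero sum of copies of $\Sigma$, and it is the generic stalk of $Rf_*S$. By induction on the dimension, the classes $[Rf_*S]$ span the rational Grothendieck group. The assertion is additive in $E$, so we are done.
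\end{proof}

We now let $N$ tend to infinity through the factorials. Let $u_N$ be the uniform type on $\rt{N}{X}$. For a facet form $v$ of $A_x$ and $s\in\frac1N\ZZ/\ZZ$, let $u_N^{v=s}$ be the uniform probability measure on $\{a\in\TT_x[N]\mid v(a)=s\}$. For $t\in\QQ/\ZZ$ and rational $\epsilon>0$, put
\[
(\nu_{N,t,\epsilon})_x=\sum_v\bigl(u_N^{v=t+\epsilon}-u_N^{v=t-\epsilon}\bigr).
\]
This is a type when $N$ is divisible enough. To see it, form the same sum for a chart $P$, and push it forward to a stalk $P/F$. The terms with $v|_F=0$ give the sum for $P/F$. If $v|_F\neq0$, the two measures differ by translation by an element of $\frac1NF^{\gp}$, so their images cancel.

\begin{lemma}\label{lem.limits}
For every constructible $E$ the limits
\[
\chi^{\log}(E)=\lim_N\langle u_N,E\rangle,\qquad J_t(E)=\lim_{\epsilon\to0}\lim_N\langle\nu_{N,t,\epsilon},E\rangle
\]
exist and are rational. If $E$ has level $n$ and $nt\neq0$, then $J_t(E)=0$.

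For every $n$ and $t$ there are types $\tau^n$ and $\tau^{n,t}$ such that $\chi^{\log}=\langle\tau^n,-\rangle$ and $J_t=\langle\tau^{n,t},-\rangle$ on level $n$, over all $K$. For every geometric point $x$ and every function $\varphi$ on $\TT_x$ that is constant on $n$-cells, they satisfy
\begin{equation}\label{eq.measures}
\tau^n_x(\varphi)=\int\varphi(a)\,da,\qquad \tau^{n,t}_x(\varphi)=\sum_v\int_{v(a)=t}\bigl(\varphi(a^+)-\varphi(a^-)\bigr)\,da .
\end{equation}
Here $\varphi(a^\pm)=\lim_{\epsilon\to0}\varphi(a\pm\epsilon p)$ with $p$ interior to $A_x$. The integrals use the invariant probability measures on the real torus and on its cosets $\{v=t\}$.
\end{lemma}

\begin{proof}
By convergence of Riemann sums, the linear forms on $W_n$ defined by $u_N$ and $\nu_{N,t,\epsilon}$ converge to the forms given at each $x_i$ by the right hand sides of \eqref{eq.measures}. These forms are rational, because they are integrals of rational polynomials over rational polytopes. If $nt\neq0$, almost every point of $\{v=t\}$ is interior to an $n$-cell, so the second form is zero.

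The forms defined by types make up a rational subspace of the finite dimensional space $W_n^\vee$. A rational limit of elements of this subspace satisfies its equations, and so belongs to it. This gives $\tau^n$ and $\tau^{n,t}$. Now apply Proposition \ref{prop.formula}.
\end{proof}

For $j\geq1$, let $J^{(j)}$ be the sum of the $J_t$ over the $t$ with $(j+1)!\,t=0$ and $j!\,t\neq0$. It vanishes on level $j!$.

\begin{definition}
Let $\beta=(\beta_j)_{j\geq1}$ be a sequence of non-negative rational numbers. The \emph{Hilbert polynomial} of a constructible sheaf $E$ on $X_K$ is
\[
H_\beta(E)(m)=\chi^{\log}(E(m))-\sum_{j\geq1}\beta_j\Bigl(J^{(j)}(E(m))-J^{(j)}(E(m-1))\Bigr).
\]
\end{definition}

On level $n$ the sum is finite, and $H_\beta$ is given by a class of the form $\sigma(\tau^n)-(1-[\OO(-1)])\,\xi'$. This class has type $\tau^n$, which gives each $n$-cell its volume. So the class is positive, and \ref{sec.fixed} applies on every level. We write $h_\beta(E)$ for the reduced Hilbert polynomial. The multiplicity $r(E)$ does not depend on $\beta$.

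\begin{rmk}
If there is a global chart, Example \ref{ex.chart} gives formula \eqref{eq.chart}. In particular that integral is independent of the chart. For parabolic bundles on a smooth marked curve, the terms containing $\beta$ vanish by \eqref{eq.leading} below, and \eqref{eq.chart} gives the stability of Mehta and Seshadri.
\end{rmk}

\subsection{Stability and change of level}
A constructible sheaf on $X_K$ is \emph{(semi-)stable} if it is pure and satisfies the usual inequality for $h_\beta$ with respect to all constructible subsheaves. A sheaf of level $n$ is \emph{$n$-(semi-)stable} if this holds with respect to the subsheaves of level $n$. Purity does not depend on the level, since the maximal subsheaves of smaller dimension of the pieces form a parabolic subsheaf of the same level.

Let $F$ be constructible of dimension at most $d$, and let $\zeta$ be a geometric generic point of a $d$-dimensional subvariety $Z\subseteq X_K$. Let $\ell_{F,\zeta}(a)$ be the length of the stalk of $F_a$ at $\zeta$; this is a function on $\TT_\zeta$. The local description of $\omega_{\mc E}$ shows that, for a class $\xi$ of type $\tau$, the coefficient of $m^d/d!$ in $\chi(\xi\otimes F(m))$ is
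\begin{equation}\label{eq.leading}
\sum_Z\deg(Z)\,\tau_\zeta(\ell_{F,\zeta}).
\end{equation}

\begin{lemma}\label{lem.generic}
Let $E$ be $n$-stable of dimension $d$, and let $F$ be a non-zero proper constructible subsheaf. If all the functions $\ell_{F,\zeta}$ are constant on $n$-cells, then $h_\beta(F)<h_\beta(E)$. In particular $E$ is stable if $d>\dim\partial X$.
\end{lemma}

\begin{proof}
Let $F'_a$ consist of the sections of $E_a$ whose germs at all the points $\zeta$ lie in $F_a$. This defines a constructible sheaf with $F\subseteq F'\subseteq E$ and $\dim(F'/F)<d$. Let $a\le b$ lie in the same $n$-cell of a chart. The isomorphism $E_a\to E_b$ carries $(F_a)_\zeta$ into $(F_b)_\zeta$, and onto it because the lengths agree. So $F'$ has level $n$.

We get $h_\beta(F)\le h_\beta(F')\le h_\beta(E)$. The first inequality is strict unless $F=F'$, and the second is strict unless $F'=E$. Finally, if $d>\dim\partial X$, then each $\TT_\zeta$ is a point.
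\end{proof}

The terms containing $\beta$ take care of all the other subsheaves.

\begin{prop}\label{prop.key}
Given $\beta_1,\dots,\beta_{j-1}$, there is a number $b_j$, independent of $K$, with the following property. If $\beta_j>b_j$, then every $j!$-stable sheaf of positive dimension and multiplicity at most $j$ is $(j+1)!$-stable.
\end{prop}

\begin{proof}
Put $n=j!$ and $n'=(j+1)!$. Let $H'$ be the Hilbert polynomial for the sequence $(\beta_1,\dots,\beta_{j-1},0,0,\dots)$; it agrees with $H_\beta$ on level $n$. By Proposition \ref{prop.realize} there are a generating functor $\omega$ on level $n'$ and an integer $\lambda$ such that $\omega(F)$ has Hilbert polynomial $\lambda H'(F)$. The restriction of $\omega$ identifies level $n$ with the modules over a coherent algebra $\mc A$. Choose $l\geq0$ such that $\mc A(l)$ is globally generated. Let $\lambda'$ be a common denominator for the coefficients of the types $\tau^{n',t}$ with $n't=0$. We show that $b_j=l\lambda\lambda'j^2$ works.

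Let $E$ be $n$-stable of dimension $d\geq1$ with $r(E)\le j$, and let $F$ be a non-zero proper subsheaf of level $n'$. Define the slope of a polynomial $\sum_{i\le d}\alpha_im^i/i!$ to be $\mu=\alpha_{d-1}/\alpha_d$.

We first bound $\mu(H'(F))$, as in \cite[Lemma 3.3]{Sim}. Consider the slope Harder--Narasimhan filtration $(G_i)$ of the pure $\OO$-module $\omega(E)$. If the slopes of $G_i/G_{i-1}$ and $G_{i+1}/G_i$ differed by more than $l$, there would be no non-zero map $G_i(-l)\to\omega(E)/G_i$. Then $G_i$ would be a destabilizing $\mc A$-submodule, which is impossible. The filtration has at most $\lambda j$ steps, because the multiplicity of $\omega(E)$ is at most $\lambda j$. Therefore
\[
\mu(H'(F))\le\mu(H'(E))+l\lambda j .
\]

Next let $\rho$ be the coefficient of $m^d/d!$ in $J^{(j)}(F(m))$. By \eqref{eq.leading} and \eqref{eq.measures},
\[
\rho=\sum_Z\deg(Z)\sum_{\substack{n't=0\\ nt\neq0}}\ \sum_v\int_{v(a)=t}\bigl(\ell_{F,\zeta}(a^+)-\ell_{F,\zeta}(a^-)\bigr)\,da\ \in\ \frac1{\lambda'}\ZZ .
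\]
Almost every $a$ in these integrals is interior to an $n$-cell. Within an $n$-cell the maps of $E$ are isomorphisms, so those of $F$ are injective. Hence the integrands are non-negative almost everywhere.

If $\rho=0$, then each $\ell_{F,\zeta}$ takes the same value on any two $n'$-cells that share a wall inside an $n$-cell. Since $n$-cells are convex, $\ell_{F,\zeta}$ is constant on them, and Lemma \ref{lem.generic} gives $h_\beta(F)<h_\beta(E)$. Otherwise $\rho\geq1/\lambda'$. As $r(F)\le j$, we get
\[
\mu(H_\beta(F))=\mu(H'(F))-\frac{\beta_j\rho}{r(F)}\le\mu(H_\beta(E))+l\lambda j-\frac{\beta_j}{\lambda'j}<\mu(H_\beta(E)),
\]
and again $h_\beta(F)<h_\beta(E)$.
\end{proof}

We say that $\beta$ \emph{grows fast enough} if $\beta_j>b_j$ for all $j$. Such sequences exist, because $b_j$ depends only on $X$, $\OO(1)$ and the earlier terms.

\subsection{Passing to the limit}
Let $\mc M^{ss}_H\subseteq\mc C$ be the stack of families whose geometric fibers are semi-stable with $H_\beta=H$. Let $\mc M^{ss}_{H,n}\subseteq\mc C_n$ be the corresponding stack of $n$-semi-stable sheaves, and let $M^{ss}_{H,n}$ be its projective moduli space, given by Theorem \ref{thm.fixed}.

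\begin{thm}\label{thm.main}
Let $X$ be a projective fine saturated log scheme over any field, and let $H=rm^d/d!+\cdots$ have degree $d$. Assume either that $d\geq1$ and $\beta$ grows fast enough, or that $d>\dim\partial X$ and $\beta$ is arbitrary.
\begin{enumerate}[(1)]
\item The stack $\mc M^{ss}_H$ is an Artin stack, locally of finite type over $k$. It is the increasing union of the open and closed substacks $\mc M^{ss}_{H,j!}$ with $j\geq r$.
\item For $j\geq r$ the maps $M^{ss}_{H,j!}\to M^{ss}_{H,(j+1)!}$ are open and closed immersions. The union $M^{ss}_H$ is a disjoint union of projective schemes. It is an adequate moduli space for $\mc M^{ss}_H$, and its geometric points are the S-equivalence classes.
\item The stable sheaves form a $\Gm$-gerbe over an open subscheme of $M^{ss}_H$.
\item The finitely presented sheaves form an open substack of $\mc M^{ss}_H$, which is everything if $X$ is simplicial.
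\item Every pure constructible sheaf of dimension $d$ on $X_K$ has a finite Harder--Narasimhan filtration, and every semi-stable one has a finite Jordan--H\"older filtration.
\end{enumerate}
\end{thm}

\begin{proof}
Let $j\geq r$ and $n=j!$. Every $n$-stable sheaf of dimension $d$ and multiplicity at most $r$ is stable. In the second case this is Lemma \ref{lem.generic}. In the first it follows by applying Proposition \ref{prop.key} repeatedly, since every constructible sheaf has level $i!$ for large $i$.

An $n$-semi-stable sheaf of dimension $d$ and multiplicity at most $r$ is an iterated extension of such sheaves, all with the same reduced Hilbert polynomial. So it is semi-stable, and its Jordan--H\"older filtrations on level $n$ are Jordan--H\"older filtrations on every higher level. For a given sheaf we can take $r$ to be its multiplicity and $j$ large. Its filtrations on level $j!$ then prove (5).

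A semi-stable sheaf of level $n$ is clearly $n$-semi-stable. Hence $\mc M^{ss}_H\cap\mc C_n=\mc M^{ss}_{H,n}$. By Proposition \ref{prop.stack}, $\mc M^{ss}_H$ is open in $\mc C$, and (4) holds.

Put $n'=(j+1)!$. We have shown that $\mc M^{ss}_{H,n}$ is open in $\mc M^{ss}_{H,n'}$, and that it is closed under taking $\gr$ on level $n'$. By Lemma \ref{lem.saturated} and the uniqueness of adequate moduli spaces, $M^{ss}_{H,n}$ is an open subscheme of $M^{ss}_{H,n'}$, with preimage $\mc M^{ss}_{H,n}$. It is also closed, because it is projective. So the map $\mc M^{ss}_H\to M^{ss}_H$ is a disjoint union of maps, each of which is the restriction of a moduli map of Theorem \ref{thm.fixed} to an open and closed subscheme. This proves (1), (2) and (3).
\end{proof}

\begin{rmk}\label{rmk.other}
For $d>\dim\partial X$, the proof uses only that the Hilbert polynomial is given on each level by a positive class. So it applies to any polynomial with this property.
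\end{rmk}

\section{Necessity of the remaining restrictions}\label{sec.5}

\subsection{Sheaves of dimension zero}

\begin{lemma}\label{lem.no}
Let $\mc M\subseteq\mc C$ be an open substack and $E\in\mc M(\bar k)$. Suppose that for every $n$ there is a subsheaf $F\subseteq E$, not of level $n$, such that $F\oplus E/F$ lies in $\mc M$. Then $\mc M$ has no adequate moduli space.
\end{lemma}

\begin{proof}
The Rees construction gives a map $[\mathbb A^1_{\bar k}/\Gm]\to\mc M$ whose image consists of $E$ and $F\oplus E/F$. Its composite with a map to an algebraic space is constant \cite[Theorem 6.6]{Alp13}. So all the sheaves $F\oplus E/F$ would lie over a single point of the moduli space. An adequate moduli map is quasi-compact, so they would lie in a quasi-compact open substack, and hence in a single $\mc C_n$.
\end{proof}

All sheaves of dimension zero are semi-stable, so the next statement does not depend on the choice of the Hilbert polynomial.

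\begin{prop}\label{prop.zero}
If $\partial X\neq\emptyset$, there is a constant $H$ such that $\mc M^{ss}_H$ has no adequate moduli space.
\end{prop}

\begin{proof}
Take $x\in\partial X(\bar k)$, a facet form $v$ of $A_x$, and the $1$-cell $c$ containing $0$. Let $E$ be the skyscraper sheaf $S_c$ at $x$. For small rational $t>0$, keeping only the pieces at the $a\in c$ with $v(a)\geq t$, and at their translates, gives a constructible subsheaf. It does not have level $n$ unless $nt\in\ZZ$. Apply Lemma \ref{lem.no}.
\end{proof}

\subsection{Comparison with Talpo's stability}
Suppose that $X$ has a global chart $P$ that is simplicial of rank $g$. Use the facet forms as coordinates $a_1,\dots,a_g$ on $V_P$, with dual basis $e_1,\dots,e_g$. The sheaves of level $n$ are the sheaves on the root stack of $P\subseteq\frac1n\mathbb N^g$, which is the $n$-th root stack used in \cite[Section 4.2]{Tal}. After division by $n^g$, Talpo's Hilbert polynomial is
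\[
H_{\mathrm T}(E)(m)=\int_\Omega\chi(E_a(m))\,da ,
\]
where $\Omega$ is the box spanned by the negatives of the extremal generators of $P$. The box is a union of $1$-cells and surjects onto $\TT_P$, so $H_{\mathrm T}$ is given on each level by a positive class. In this subsection stability refers to $H_{\mathrm T}$, and the characteristic is arbitrary.

We recall an argument from \cite[Section 4.2]{Tal}. Let $n\mid n'$. For $s\in[0,\frac1n)^g\cap\frac1{n'}\ZZ^g$, define an exact functor from level $n'$ to level $n$ by
\[
(R_sE)_a=E_{s+\lfloor na\rfloor/n}.
\]
It is the identity on level $n$, and $H_{\mathrm T}(E)$ is the average of the $H_{\mathrm T}(R_sE)$. It follows that $n$-semi-stable sheaves are semi-stable. So $\mc M^{ss}_H$ is open in $\mc C$, and there are maps $i_{n,n'}\colon M^{ss}_{H,n}\to M^{ss}_{H,n'}$.

\begin{prop}\label{prop.talpo}
For Talpo's Hilbert polynomial, the maps $i_{n,n'}$ are always closed immersions. The stacks $\mc M^{ss}_H$ have adequate moduli spaces for all $H$ of degree $d$ if and only if $d>\dim\partial X$.
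\end{prop}

\begin{proof}
Let $\mc U\subseteq\mc M^{ss}_{H,n'}$ be the open substack where every $R_sE$ is semi-stable with Hilbert polynomial $H$. It contains $\mc M^{ss}_{H,n}$. Let $E\in\mc U(K)$, and let $F\subseteq E$ have the same reduced Hilbert polynomial $h$. Then $H_{\mathrm T}(R_sF)\le r(R_sF)\,h$ for every $s$, where $r(0)=0$. Equality holds on average, so it holds for every $s$. Applying this to the steps of a Jordan--H\"older filtration shows that $\gr E$ lies in $\mc U$.

By Lemma \ref{lem.saturated}, $\mc U$ has an open subscheme $U\subseteq M^{ss}_{H,n'}$ as its moduli space. The functor $R_0$ induces a retraction of $M^{ss}_{H,n}\to U$. So $i_{n,n'}$ is an immersion, and it is closed because it is proper.

If $d>\dim\partial X$, the moduli spaces exist by Remark \ref{rmk.other}. Suppose $d\le\dim\partial X$, and work over $\bar k$. The set $\partial X$ is the union of the supports of the cokernels of the maps $\Lambda_{-e_i}\to\OO$. Restrict one of these cokernels to a $d$-dimensional subvariety of its support, and let $E$ be a $1$-stable subquotient of dimension $d$. All the maps $E_a\to E_{a+e_i}$ vanish. So for rational $0<t<1$ we get a subsheaf $F\subseteq E$ by keeping the pieces with $a_i-\lfloor a_i\rfloor\geq t$. We have $H_{\mathrm T}(F)=(1-t)H_{\mathrm T}(E)$, so $F\oplus E/F$ is semi-stable. As $F$ does not have level $n$ unless $nt\in\ZZ$, Lemma \ref{lem.no} applies.
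\end{proof}

\begin{example}
The maps $i_{n,n'}$ need not be open. Let $X=\mathbb P^2$ with the log structure of a line $D$, let $H=1$, and let $n'>n$. Given $(x_1,\dots,x_{n'})\in D^{n'}$, take the direct sum over $i$ of the simple sheaves at $x_i$ attached to the $n'$-cells $[\frac{i-1}{n'},\frac i{n'})$. This defines a morphism $D^{n'}\to M^{ss}_{1,n'}$. A tuple lands in the image of $i_{n,n'}$ exactly when it is constant on each of the $n$ consecutive blocks of length $n'/n$. These tuples form a partial diagonal, which is not open.

Thus the openness of $i_{n,n'}$, which is listed without restriction in the summary theorem of \cite[Section 4.2]{Tal}, requires a hypothesis such as (iv). The two main theorems of \cite{Tal} are not affected.
\end{example}

\subsection{Finitely presented sheaves}

\begin{example}\label{ex.cone}
Let $X\subseteq\mathbb P^4$ be the cone $y_1y_2=y_3y_4$, with its toric log structure. The vertex has the neighborhood $\Spec k[P]$, where $P=\{a\in\mathbb N^4\mid a_1+a_2=a_3+a_4\}$. Let $R=k[[s]]$, and take a map $\Spec R\to X$ that sends the generic point into the torus and the closed point to the vertex. Restrict the structure sheaf of $\rt{\infty}{X_R}$ to the graph of this map, and divide by the $R$-torsion. All the pieces of the resulting quotient are free of rank one over $R$. So the kernel is a flat family of ideals of level $1$.

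The fibers of this family are torsion-free of rank one, hence stable. The generic fiber is the ideal of a point of the torus, so it is finitely presented. We show that the special fiber is not even finitely generated. Near the vertex it is a $\TT_P$-homogeneous ideal $I\subseteq k[P_\QQ]$, whose quotient is supported at the vertex and has dimension one in each degree.

Write $z^a$ for the monomials and $|a|=a_1+a_2$. If $a\in P_\QQ$ and $|a|<1$, then all the coordinates of $a$ lie in $[0,1)$. The graded piece containing $z^a$ is then $k[P]z^a$, and $I$ meets it in $\mathfrak mz^a$, where $\mathfrak m$ is the ideal of the vertex. So $I$ is contained in the ideal $\mathfrak a$ spanned by the monomials with $|a|\geq1$.

For each rational $t\in(0,1)$, the exponents $(1,0,t,1-t)$ and $(0,1,t,1-t)$ have the same class in $\TT_P$. So $I$ contains a non-zero linear combination of the two monomials. Hence the image of $I$ in $\mathfrak a/(z^a:|a|>1)$ has infinite dimension. All non-constant monomials act by zero on this quotient, so $I$ is not finitely generated.

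Any other torsion-free limit of the generic fiber, even after extending $R$, is stable. It is therefore geometrically isomorphic to this one, because $M^{ss}_H$ is separated. So the stack of finitely presented torsion-free sheaves of rank one fails the existence part of the valuative criterion. It cannot have an adequate moduli space that is a disjoint union of projective schemes.
\end{example}

\end{document}
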